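# The exact modulus of continuity of the spectrum on the Grassmannian of complete Pick spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Nureliyan and Shamovich proved that the joint spectrum is a continuous map from the Grassmannian of $n$-dimensional coinvariant subspaces of the Drury–Arveson space $H^2_d$ to the symmetrized polyball, and a homeomorphism over configurations of distinct points. We compute its modulus of continuity exactly. The answer does not depend on $d\le\infty$, and it gives a global Hölder inequality with best exponent and best constant. We also prove sharp bounds for the inverse on configurations, and extend the homeomorphism to one between the whole Grassmannian and the Hilbert scheme of the ball. The method lowers the constant in the classical optimal matching bound for matrix eigenvalues from $3.08$ to at most $2^{1/6}$, and extends that bound to commuting tuples.

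## 1. Introduction

Let $1\le d\le\infty$, with $\mathbb C^\infty=\ell^2$. The space $H^2_d$ has reproducing kernel $k_w(z)=(1-\langle z,w\rangle)^{-1}$ on the unit ball $\mathbb B_d$. Its monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Let $\mathbb P_{d,n}$ be the set of rank $n$ orthogonal projections on $H^2_d$ whose ranges are invariant under every $M_{z_j}^*$, or equivalently under the adjoints of all multipliers. It carries the operator norm metric.

The pseudohyperbolic metric $\rho$ on $\mathbb B_d$ is given by
$$1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2}.$$
The space $\mathbb X_{d,n}$ of $n$-point multisets in $\mathbb B_d$ carries the matching distance
$$d_s(X,Y)=\min_{\pi\in S_n}\max_i\rho(x_i,y_{\pi(i)}).$$
We write $d_o$ for its Euclidean analogue.

The joint spectrum $\sigma(A)$ of a commuting tuple of matrices is the multiset of diagonal entries in a simultaneous triangularization. The spectral map is
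$$\Psi:\mathbb P_{d,n}\to\mathbb X_{d,n},\qquad \Psi(P)=\sigma(PM_z|_{\operatorname{ran}P}).$$
Its values lie in the open ball. Indeed, if $M_{z_j}^*f=\bar\lambda_jf$ for all $j$ and $f\ne0$, then $\langle z^\alpha,f\rangle=\lambda^\alpha\langle1,f\rangle$. This forces $|\lambda|<1$ and $f\in\mathbb Ck_\lambda$.

If $X$ consists of $n$ distinct points, $P_X$ denotes the projection onto $\operatorname{span}\{k_x:x\in X\}$. These projections form the subset $\mathbb P^0_{d,n}$.

### Previous results

Motivated by [OPS], Deb, Nureliyan and Shamovich [DNS, Theorem A] proved for $d<\infty$ that $\Psi$ is continuous and maps $\mathbb P^0_{d,n}$ homeomorphically onto the space of configurations of distinct points. Their theorem is qualitative. The underlying estimate [DNS, Lemma 2.5], based on [BB], concerns the Euclidean Hausdorff distance and so ignores multiplicities. We know of no earlier uniform estimate for $\Psi$ in the metric $d_s$.

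For single $n\times n$ matrices one has
$$d_o(\sigma(A),\sigma(B))\le C_n(\|A\|+\|B\|)^{1-1/n}\|A-B\|^{1/n}.\tag{1}$$
Bhatia, Elsner and Krause [BEK] obtained $C_n=2^{2-1/n}$. The best uniform constant known to us is Krause's $16/(3\sqrt3)\approx3.08$ [K]. Müller-Hermes and Szehr [MS] proved a hyperbolic version for strict contractions, and obtained constants tending to $2$ for sufficiently small perturbations. Elsner [E] obtained the constant $1$ for the Hausdorff distance.

These matching bounds are proved by following eigenvalues along the segment from $A$ to $B$. That method is unavailable in several variables, because the segment between two commuting tuples need not consist of commuting tuples.

### New results

Let $J_a$ be the upper triangular nilpotent Jordan block of size $a$. For $0<\delta<1$ define
$$G_a(\delta)=(I-\delta J_a)(\delta I-J_a)^{-1}=\frac1\delta I+\sum_{m\ge1}\frac{1-\delta^2}{\delta^{m+1}}J_a^m\tag{2}$$
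and
$$\omega_n(\delta)=\min_{1\le a\le n}\big\|G_a(\delta)^{\,n+1-a}\big\|^{-1}.$$
We will see that $\omega_n$ is an increasing homeomorphism of $(0,1)$. For example,
$$\omega_1(\delta)=\delta,\qquad\omega_2(\delta)=\delta^2,\qquad\omega_3(\delta)=\delta\big(\sqrt{1-\delta^2+\delta^4}-1+\delta^2\big).$$

**Theorem 1.** For all $1\le d\le\infty$, $n\ge1$ and $0<\delta<1$,
$$\min\big\{\|P-Q\|:\ P,Q\in\mathbb P_{d,n},\ d_s(\Psi(P),\Psi(Q))=\delta\big\}=\omega_n(\delta).$$
Thus the modulus of continuity of $\Psi$ is exactly the inverse function of $\omega_n$. Moreover, for all $P,Q\in\mathbb P_{d,n}$,
$$d_s(\Psi(P),\Psi(Q))^n\le\binom{n-1}{\lfloor (n-1)/2\rfloor}\|P-Q\|.\tag{3}$$
The exponent and the constant in (3) are optimal for every $d$ and $n$.

In particular $d_s(\Psi(P),\Psi(Q))\le2\|P-Q\|^{1/n}$, and $2$ is the best constant independent of $n$.

The next theorem makes the second half of [DNS, Theorem A] quantitative.

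**Theorem 2.** Let $1\le d\le\infty$, and let $X=\{x_i\}$ and $Y=\{y_i\}$ each consist of $n$ distinct points of $\mathbb B_d$, in any order. Then
$$\max_i\prod_j\rho(y_i,x_j)\ \le\ \|P_X-P_Y\|\ \le\ \sum_i\frac{\rho(x_i,y_i)}{\prod_{j\ne i}\rho(x_i,x_j)}.\tag{4}$$
Hence $\Psi$ is locally bi-Lipschitz on $\mathbb P^0_{d,n}$. The lower bound is attained with $X\neq Y$. For $d\ge2$, the upper bound cannot be multiplied by any constant less than $1$.

For $d<\infty$, let $\operatorname{Hilb}^n(\mathbb C^d)$ be the Hilbert scheme of ideals of codimension $n$ in $\mathbb C[z_1,\dots,z_d]$, with its classical topology. Let $\operatorname{Hilb}^n(\mathbb B_d)$ be the open set of ideals whose zeros lie in $\mathbb B_d$.

**Theorem 3.** For $d<\infty$, the map $P\mapsto I_P=\{p\in\mathbb C[z]:Pp=0\}$ is a homeomorphism of $\mathbb P_{d,n}$ onto $\operatorname{Hilb}^n(\mathbb B_d)$. It identifies $\Psi$ with the Hilbert–Chow map. Consequently:

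1. $\Psi$ is proper.
2. If $d\le2$, then $\mathbb P_{d,n}$ is homeomorphic to a complex manifold of dimension $dn$, and $\mathbb P^0_{d,n}$ is dense.
3. If $d\ge4$, then $\mathbb P^0_{d,n}$ is dense in $\mathbb P_{d,n}$ if and only if $n\le7$.

Correspondences of this kind between submodules and ideals are classical at the level of sets [DPSY]. Theorem 3 adds the topology, and makes precise the blow-up analogy suggested in [DNS].

Finally, for a tuple of matrices put
$$\|A\|_r=\Big\|\sum_jA_jA_j^*\Big\|^{1/2},\qquad \|A\|_c=\Big\|\sum_jA_j^*A_j\Big\|^{1/2},\qquad\|A\|_{rc}=\max(\|A\|_r,\|A\|_c).$$

**Theorem 4.** If $A$ and $B$ are each a commuting $d$-tuple of $n\times n$ matrices, $d<\infty$, then
$$d_o(\sigma(A),\sigma(B))\le\lceil n/2\rceil^{1/(2n)}\,(\|A\|_{rc}+\|B\|_{rc})^{1-1/n}\,\|A-B\|_{rc}^{1/n}.$$

For $d=1$ this is (1) with $C_n=\lceil n/2\rceil^{1/(2n)}\le2^{1/6}<1.123$. The pair $A=-B=I$ forces $C_n\ge1$, so the optimal constants in (1) tend to $1$. We do not determine whether they equal $1$ for each $n\ge3$.

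A lower bound $2^{1-1/n}$ for the constant is quoted in [MS]. That is what $A=-B=I$ gives when $\|A\|+\|B\|$ is replaced by $\max(\|A\|,\|B\|)$. It does not apply in the normalization (1): for $n=2$ the matching and Hausdorff distances agree, so [E] already gives $C_2=1$.

**Method.** The reduction by Hall's theorem, and the Sylvester equation in Section 7, come from the work of Bhatia, Davis and McIntosh [BDM] on normal matrices. Tang [T] uses this reduction with truncated Hilbert–Schmidt norms, also for normal matrices. Products of ball automorphisms serve as Blaschke products in [AK, DNS]. Our main new tool is Lemma 5, which compares an arbitrary block triangular contraction entrywise with the single matrix (2).

We use three standard facts.

- **(F1)** Commuting matrices can be put in upper triangular form in an orthonormal basis, with the joint eigenvalues in any prescribed order.
- **(F2)** Orthogonal projections of equal finite rank satisfy $\|P-Q\|=\|(I-Q)P\|$.
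- **(F3)** If two $n$-point multisets have matching distance $\delta>0$, they contain submultisets of sizes $a,b\ge1$ with $a+b=n+1$, such that every point of the first is at distance at least $\delta$ from every point of the second.

For (F3), join points of the two multisets when their distance is less than $\delta$. This bipartite graph has no perfect matching, so by Hall's theorem some $a$ points on one side have at most $a-1$ neighbours.

## 2. Triangular contractions

For a vector $x=(x_1,\dots,x_a)$ in an orthogonal sum of Hilbert spaces, write $[x]=(\|x_1\|,\dots,\|x_a\|)^T$.

**Lemma 5.** Let $0<\delta<1$, and let $C=(C_{ik}):\bigoplus_{k=1}^a\mathcal X_k\to\bigoplus_{i=1}^a\mathcal Y_i$ be a contraction with $C_{ik}=0$ for $i>k$. Suppose $\|C_{ii}\xi\|\ge\delta\|\xi\|$ for all $i$ and $\xi\in\mathcal X_i$. Then, for every $x$,
$$[x]\le G_a(\delta)\,[Cx]\quad\text{entrywise}.$$

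*Proof.* Put $y=Cx$ and $s=\sqrt{1-\delta^2}$. Define
$$D_i=\Big(\sum_{k\ge i}\big(\|x_k\|^2-\|y_k\|^2\big)\Big)^{1/2},\qquad D_{a+1}=0.$$
The sum is nonnegative, since the last components of $C(0,\dots,0,x_i,\dots,x_a)$ are $y_i,\dots,y_a$. We claim that
$$\delta\|x_i\|\le\|y_i\|+sD_{i+1}.\tag{5}$$

We may assume $x_i\ne0$. Write $C_{ii}x_i=r\|x_i\|e$, where $\|e\|=1$ and $\delta\le r\le1$. Put
$$\gamma=\operatorname{Re}\Big\langle\sum_{k>i}C_{ik}x_k,\ e\Big\rangle.$$
Apply $C$ to $(0,\dots,0,tx_i/\|x_i\|,x_{i+1},\dots,x_a)$. Contractivity gives
$$(rt+\gamma)^2\le t^2+D_{i+1}^2\qquad\text{for all }t\in\mathbb R.$$
The discriminant condition is $r^2\gamma^2\le(1-r^2)(D_{i+1}^2-\gamma^2)$. Hence $\gamma^2\le(1-r^2)D_{i+1}^2\le s^2D_{i+1}^2$. Since $\|y_i\|\ge\operatorname{Re}\langle y_i,e\rangle=r\|x_i\|+\gamma$, this proves (5).

By (5),
$$\delta^2D_i^2\le\delta^2D_{i+1}^2+(\|y_i\|+sD_{i+1})^2-\delta^2\|y_i\|^2=(D_{i+1}+s\|y_i\|)^2.$$
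Downward induction gives $D_{i+1}\le s\sum_{k>i}\delta^{-(k-i)}\|y_k\|$. Substituting in (5), we get
$$\|x_i\|\le\frac{\|y_i\|}{\delta}+\sum_{k>i}\frac{1-\delta^2}{\delta^{k-i+1}}\|y_k\|.$$
By (2), this is the assertion. ∎

**Lemma 6.** Let $a,b\ge1$ and $n=a+b-1$. The function $\delta\mapsto\|G_a(\delta)^b\|$ is strictly decreasing, and
$$\delta^n\|G_a(\delta)^b\|\le\binom{n-1}{a-1},\qquad\lim_{\delta\to0}\delta^n\|G_a(\delta)^b\|=\binom{n-1}{a-1}.$$

*Proof.* The entries of $\delta G_a(\delta)$ are nonnegative and nonincreasing in $\delta$. So $\delta^b\|G_a(\delta)^b\|$ is nonincreasing, which gives the first claim.

Let
$$u(w)=\frac{1-\delta^2w}{1-w}=1+(1-\delta^2)(w+w^2+\cdots).$$
Write $u(w)^b=\sum_kc_kw^k$, with $c_k=0$ for $k<0$. We have $G_a(\delta)=\delta^{-1}u(J_a/\delta)$. Reversing the order of the columns of $\delta^nG_a(\delta)^b$ therefore gives the symmetric matrix
$$K=\big(\delta^{i+j}c_{a-1-i-j}\big)_{0\le i,j<a},$$
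which has the same norm and nonnegative entries.

For $v=(\delta^j)_{0\le j<a}$, the ratio $(Kv)_i/v_i=\sum_j\delta^{2j}c_{a-1-i-j}$ is the coefficient of $w^{a-1-i}$ in
$$\frac{u(w)^b}{1-\delta^2w}=\frac{u(w)^{b-1}}{1-w}.$$
The coefficients of $u$ lie in $[0,1]$, so this series is dominated coefficientwise by $(1-w)^{-b}$. Hence
$$\frac{(Kv)_i}{v_i}\le\binom{n-1-i}{b-1}\le\binom{n-1}{a-1}.$$
The Schur test gives the upper bound. The limit follows because $\|K\|\ge K_{00}=c_{a-1}$, and $c_{a-1}\to\binom{n-1}{a-1}$ as $\delta\to0$. ∎

It follows that $\omega_n$ is continuous and strictly increasing. Taking $a=1$ gives $\omega_n(\delta)\le\delta^n$, and $G_a(\delta)\to I$ as $\delta\to1$. So $\omega_n$ is a homeomorphism of $(0,1)$.

## 3. The angle between invariant subspaces

Let $S=(S_j)_{j=1}^d$ be a commuting tuple on a Hilbert space $H$ with $\sum_jS_j^*S_j\le I$.

**Proposition 7.** Let $M$ and $N$ be $S$-invariant subspaces of finite dimensions $a,b\ge1$. Suppose the joint spectra $\{\lambda_1,\dots,\lambda_a\}$ of $S|_M$ and $\{\mu_1,\dots,\mu_b\}$ of $S|_N$ lie in $\mathbb B_d$.

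1. If $\rho(\lambda_i,\mu_k)\ge\delta>0$ for all $i,k$, then
$$\operatorname{dist}(f,N)\ge\|G_a(\delta)^b\|^{-1}\|f\|\qquad(f\in M).$$
2. If $a=1$, then $\operatorname{dist}(f,N)\ge\|f\|\prod_k\rho(\lambda_1,\mu_k)$ for $f\in M$.

*Proof.* Let $E=\mathbb C^d$, with standard basis $(\epsilon_j)$. For $\mu\in\mathbb B_d$, let $U_\mu$ be the positive operator on $E$ with
$$|U_\mu\xi|^2=(1-|\mu|^2)|\xi|^2+|\langle\xi,\mu\rangle|^2.$$
The operator $T_\mu=\sum_j\bar\mu_jS_j$ has norm at most $|\mu|<1$. Define $\Phi_\mu:H\to H\otimes E$ by
$$\Phi_\mu f=\sum_j(S_j-\mu_j)g\otimes U_\mu\epsilon_j,\qquad g=(I-T_\mu)^{-1}f.$$
Expanding the squares gives
$$\begin{aligned}\|\Phi_\mu f\|^2&=(1-|\mu|^2)\sum_j\|(S_j-\mu_j)g\|^2+\big\|T_\mu g-|\mu|^2g\big\|^2\\&=\|f\|^2-(1-|\mu|^2)\Big(\|g\|^2-\sum_j\|S_jg\|^2\Big).\end{aligned}$$
Thus $\Phi_\mu$ is a contraction. The same identity with $H=\mathbb C$ and $S=\lambda$ shows that the vector
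$$\phi_\mu(\lambda)=\frac{U_\mu(\lambda-\mu)}{1-\langle\lambda,\mu\rangle}$$
has norm $\rho(\lambda,\mu)$.

Let $L$ be a finite-dimensional $S$-invariant subspace, and suppose $S_je\in\zeta_je+L$ for all $j$, where $\zeta\in\mathbb B_d$. The definition of $\Phi_\mu$ gives
$$\Phi_\mu L\subset L\otimes E,\qquad\Phi_\mu e\in e\otimes\phi_\mu(\zeta)+L\otimes E.\tag{6}$$

For $f\in H$ put $f_0=f$ and
$$f_k=(\Phi_{\mu_{b+1-k}}\otimes I)f_{k-1}\in H\otimes E^{\otimes k}\qquad(1\le k\le b).$$
The map $F:f\mapsto f_b$ is a linear contraction. Choose an invariant flag $0=N_0\subset\dots\subset N_b=N$ with eigenvalue $\mu_k$ on $N_k/N_{k-1}$. Since $\phi_\mu(\mu)=0$, (6) gives $\Phi_{\mu_k}N_k\subset N_{k-1}\otimes E$. So $F$ vanishes on $N$, and
$$\operatorname{dist}(f,N)\ge\|f_b\|.\tag{7}$$
If $a=1$ and $f\in M$, then (6) gives $\|f_b\|=\|f\|\prod_k\rho(\lambda_1,\mu_k)$. This proves part 2.

For part 1, choose an orthonormal basis $e_1,\dots,e_a$ of $M$ in which $S|_M$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_a$. Decompose
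$$M\otimes E^{\otimes k}=\bigoplus_{i=1}^a e_i\otimes E^{\otimes k}.$$
By (6), $\Phi_\mu\otimes I$ restricts to a block upper triangular contraction from $M\otimes E^{\otimes(k-1)}$ to $M\otimes E^{\otimes k}$. Its $i$th diagonal block is $\xi\mapsto\phi_\mu(\lambda_i)\otimes\xi$. This block is bounded below by $\delta$ when $\mu$ is one of $\mu_1,\dots,\mu_b$.

For $f\in M$, Lemma 5 now gives $[f_{k-1}]\le G_a(\delta)[f_k]$. Since $G_a(\delta)$ has nonnegative entries, $[f]\le G_a(\delta)^b[f_b]$. Taking norms and using (7) proves part 1. ∎

## 4. Proof of Theorem 1

**The lower bound.** Suppose $d_s(\Psi(P),\Psi(Q))=\delta$, and take $S=M_z^*$. The spectra of $S$ on $\operatorname{ran}P$ and $\operatorname{ran}Q$ are the complex conjugates of $\Psi(P)$ and $\Psi(Q)$. Conjugation preserves $\rho$.

By (F3) and (F1), there are $S$-invariant subspaces $M\subset\operatorname{ran}P$ and $N\subset\operatorname{ran}Q$, of dimensions $a$ and $b=n+1-a$, which satisfy the hypothesis of Proposition 7(1). The space $\operatorname{ran}Q\ominus N$ has dimension $a-1$, so some unit vector $f\in M$ is orthogonal to it. Then $Pf=f$ and $Qf\in N$. Therefore
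$$\|P-Q\|\ge\|f-Qf\|\ge\operatorname{dist}(f,N)\ge\|G_a(\delta)^b\|^{-1}\ge\omega_n(\delta).\tag{8}$$

**Attainment.** The functions of $z_1$ alone form an isometric copy of $H^2=H^2(\mathbb D)$ in $H^2_d$. On this copy $M_{z_1}^*$ is the backward shift and the other $M_{z_j}^*$ vanish. So it suffices to treat $d=1$.

Put $\varepsilon=\omega_n(\delta)<1$, and choose $a+b=n+1$ with $\varepsilon\|G_a(\delta)^b\|=1$. Let $\beta(z)=(\delta-z)/(1-\delta z)$, so that $G_a(\delta)=\beta(J_a)^{-1}$.

We use the Carathéodory–Fejér–Schur theorem (see [S]): if $g$ is analytic near $0$ and $\|g(J_a)\|=1$, then there is a finite Blaschke product $C$ of degree at most $a-1$ with $C\equiv g\pmod{z^a}$. Unimodular constants count as Blaschke products of degree $0$.

Apply this to $g=\varepsilon\beta^{-b}$, and set
$$B=\beta^bC,\qquad A=\frac{B-\varepsilon}{1-\varepsilon B}.$$
These are Blaschke products of the same degree $n-m$, for some $m\ge0$. The function $B$ vanishes to order at least $b$ at $\delta$. Since $B\equiv\varepsilon\pmod{z^a}$, the function $A$ vanishes to order at least $a$ at $0$.

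Let $P$ and $Q$ project onto $H^2\ominus z^mAH^2$ and $H^2\ominus z^mBH^2$. They belong to $\mathbb P_{1,n}$, and $\Psi(P),\Psi(Q)$ are the zero multisets of $z^mA$ and $z^mB$. Because $a+b>n$, every matching pairs a copy of $0$ with a copy of $\delta$. Hence
$$\delta':=d_s(\Psi(P),\Psi(Q))\ge\delta.$$
On the other hand, for $h\in H^2$,
$$z^mBh=z^mA(1-\varepsilon B)h+\varepsilon z^mh.\tag{9}$$
It follows that $\|P(z^mBh)\|\le\varepsilon\|z^mBh\|$. Thus $\|P(I-Q)\|\le\varepsilon$, and (F2) gives $\|P-Q\|\le\varepsilon$. Combining this with (8),
$$\omega_n(\delta)\le\omega_n(\delta')\le\|P-Q\|\le\omega_n(\delta).$$
Since $\omega_n$ is strictly increasing, $\delta'=\delta$ and the minimum is attained.

**The Hölder inequality.** By Lemma 6,
$$\frac{\delta^n}{\omega_n(\delta)}\le\max_{1\le a\le n}\binom{n-1}{a-1}=\binom{n-1}{\lfloor(n-1)/2\rfloor},$$
with equality in the limit $\delta\to0$. Together with (8), this proves (3). The extremal pairs above, with $\delta\to0$, show that neither the exponent nor the constant can be improved. ∎

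**Remark.** The proof of (8) used no special property of $H^2_d$. So (8) and (3) hold for the rank $n$ coinvariant projections of any commuting row contraction, provided the compressed spectra lie in $\mathbb B_d$. This includes vector-valued Drury–Arveson spaces and the Hardy and Bergman spaces of the ball.

## 5. Proof of Theorem 2

Write $\hat k_x=k_x/\|k_x\|$. Proposition 7(2) gives
$$\|P_X-P_Y\|\ge\operatorname{dist}(\hat k_{y_i},\operatorname{ran}P_X)\ge\prod_j\rho(y_i,x_j),$$
which is the lower bound in (4).

Let $f=\sum_ic_i\hat k_{x_i}$ be a unit vector. Apply Proposition 7(2) to $\hat k_{x_i}$ and the span of the other $k_{x_j}$. This gives
$$|c_i|\prod_{j\ne i}\rho(x_i,x_j)\le1.$$
By the definition of $\rho$, we have $\operatorname{dist}(\hat k_x,\mathbb Ck_y)=\rho(x,y)$. Hence
$$\|(I-P_Y)f\|\le\sum_i|c_i|\,\rho(x_i,y_i),$$
and (F2) gives the upper bound.

Near a fixed configuration, with nearby points given the same label, all factors in (4) with $j\ne i$ are bounded away from zero. This gives the local bi-Lipschitz property.

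**Sharpness of the lower bound.** It suffices to take $d=1$. Let $B$ be a Blaschke product with simple zeros $X$, and let $Y=B^{-1}(\varepsilon)$ for small $\varepsilon>0$. The left side of (4) equals $\varepsilon$. Identity (9) with $m=0$ gives $\|P_X-P_Y\|\le\varepsilon$.

**Sharpness of the upper bound.** Let $d\ge2$. Choose distinct $t_1,\dots,t_n\in\mathbb C$ with $|t_i|\le t<1$. Choose unimodular $w_i$ such that $w_i/\prod_{j\ne i}(t_i-t_j)>0$. For small $\eta>0$ put
$$x_i=(t_i,0,0,\dots),\qquad y_i=(t_i,\eta w_i,0,\dots).$$
Let $h\in\operatorname{ran}P_X$ satisfy $h(x_i)=w_i$. It is a function of $z_1$ alone and does not depend on $\eta$. The function $g=z_2-\eta h$ vanishes on $Y$, so $P_Yg=0$, while $P_Xg=-\eta h$. Thus
$$\|P_X-P_Y\|\ge\frac{\eta\|h\|}{\sqrt{1+\eta^2\|h\|^2}}.$$
By the residue theorem,
$$\Sigma:=\sum_i\prod_{j\ne i}|t_i-t_j|^{-1}=\frac1{2\pi \mathrm i}\int_{|\zeta|=1}\frac{h(\zeta)\,d\zeta}{\prod_j(\zeta-t_j)}\le\frac{\|h\|}{(1-t)^n}.$$
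Also $\rho(x_i,y_i)=\eta(1-|t_i|^2)^{-1/2}$ and $\rho(x_i,x_j)\ge|t_i-t_j|/(1+t^2)$. So the right side of (4) is at most
$$\eta\,(1-t^2)^{-1/2}(1+t^2)^{n-1}\,\Sigma.$$
Letting $\eta\to0$ and then $t\to0$, the ratio of $\|P_X-P_Y\|$ to the right side of (4) tends to $1$. ∎

## 6. Proof of Theorem 3

We use the following published facts.

- Let $\mathcal U$ be the variety of pairs $(A,v)$, where $A$ is a commuting $d$-tuple of $n\times n$ matrices and $v$ is a cyclic vector for $A$. The map $(A,v)\mapsto\{p:p(A)v=0\}$ identifies $\operatorname{Hilb}^n(\mathbb C^d)$ with the quotient $\mathcal U/\mathrm{GL}_n$ [N, HJ].
- The Hilbert–Chow map, which sends this ideal to $\sigma(A)$, is proper. For $d\le2$, the Hilbert scheme is smooth and irreducible of dimension $dn$ [F].
- For $d\ge4$, the Hilbert scheme is irreducible if and only if $n\le7$ (see [CEVV] and the references there).

**From projections to ideals.** Let $P\in\mathbb P_{d,n}$, and let $V:\mathbb C^n\to H^2_d$ be an isometry onto $\operatorname{ran}P$. Put $A_j=V^*M_{z_j}V$ and $v=V^*1$. Coinvariance gives $V^*M_{z_j}=A_jV^*$. So the $A_j$ commute, and $p(A)v=V^*p$ for every polynomial $p$.

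Polynomials are dense in $H^2_d$, so $v$ is cyclic. The pair $(A,v)$ represents $I_P$, and $\sigma(A)=\Psi(P)$. For $Q$ near $P$ we may use the isometry $QV(V^*QV)^{-1/2}$, which depends continuously on $Q$. Hence $P\mapsto I_P$ is continuous.

**From ideals to projections.** Let $(A,v)\in\mathcal U$ with $\sigma(A)\subset\mathbb B_d$. Triangularize $A$, and conjugate by a diagonal matrix to make the off-diagonal entries small. After this similarity, $\|A\|_c<r$ for some $r<1$, and the same inequality holds in a neighbourhood of $A$.

For $p$ homogeneous of degree $k$, the Cauchy–Schwarz inequality gives
$$\|p(A)v\|^2\le\|p\|^2\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|A^\alpha v\|^2=\|p\|^2\sum_{j_1,\dots,j_k}\|A_{j_1}\cdots A_{j_k}v\|^2\le r^{2k}\|p\|^2\|v\|^2.$$
Summing over homogeneous components, $p\mapsto p(A)v$ extends to a bounded surjection $R:H^2_d\to\mathbb C^n$. The series converges locally uniformly in operator norm, so $R$ depends continuously on $(A,v)$.

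Since $RM_{z_j}=A_jR$, the projection $R^*(RR^*)^{-1}R$ onto $(\ker R)^\perp$ belongs to $\mathbb P_{d,n}$. It is unchanged by the action of $\mathrm{GL}_n$. We obtain a continuous map $\operatorname{Hilb}^n(\mathbb B_d)\to\mathbb P_{d,n}$.

The two maps are mutually inverse. Indeed, $\ker R\cap\mathbb C[z]$ is the ideal of $(A,v)$, and $R=V^*$ when $(A,v)$ comes from $P$.

**Consequences.** Properness and the manifold statement follow by restriction to the ball.

The set $\mathbb P^0_{d,n}$ corresponds to the radical ideals. In $\operatorname{Hilb}^n(\mathbb C^d)$ the radical ideals form an irreducible Zariski open set, whose classical and Zariski closures agree. If the Hilbert scheme is irreducible, this set is dense, so $\mathbb P^0_{d,n}$ is dense.

If the Hilbert scheme is reducible, some ideal lies outside that closure. The closure is invariant under dilations of $\mathbb C^d$, so such an ideal can be found with all its zeros in $\mathbb B_d$. Then $\mathbb P^0_{d,n}$ is not dense. ∎

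## 7. Proof of Theorem 4

Let $\delta=d_o(\sigma(A),\sigma(B))$, and assume $\delta>0$. By (F3), there are submultisets $\{\lambda_1,\dots,\lambda_a\}$ of $\sigma(A)$ and $\{\mu_1,\dots,\mu_b\}$ of $\sigma(B)$ with $a+b=n+1$ and $|\lambda_i-\mu_k|\ge\delta$ for all $i,k$.

By (F1), triangularize $A$ with the $\lambda_i$ first. In another orthonormal basis, triangularize $B$ with the $\mu_k$ last. This gives isometries $V:\mathbb C^a\to\mathbb C^n$ and $W:\mathbb C^b\to\mathbb C^n$ such that
$$A_jV=VA_j',\qquad W^*B_j=B_j'W^*,$$
where $A'$ and $B'$ are upper triangular with diagonals $(\lambda_i)$ and $(\mu_k)$. The ranges of $V$ and $W$ intersect nontrivially. So $X=W^*V$ has Hilbert–Schmidt norm $\|X\|_2\ge1$.

On the Hilbert–Schmidt space $\mathcal X$ of $b\times a$ matrices, define
$$L:\mathcal X\to\mathcal X\otimes\mathbb C^d,\qquad LY=(YA_j'-B_j'Y)_{j=1}^d.$$
We have
$$\sum_j\|YA'_j\|_2^2\le\|A\|_r^2\|Y\|_2^2,\qquad \sum_j\|B'_jY\|_2^2\le\|B\|_c^2\|Y\|_2^2.$$
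Thus $\|L\|\le\|A\|_{rc}+\|B\|_{rc}$.

For $1\le\ell\le n$, let $\mathcal X_\ell$ be the span of the matrix units $E_{ki}$ with $a+k-i=\ell$. Then $\mathcal X=\bigoplus_{\ell=1}^n\mathcal X_\ell$. Since $A'$ and $B'$ are upper triangular, for $E_{ki}\in\mathcal X_\ell$ we have
$$LE_{ki}\in E_{ki}\otimes(\lambda_i-\mu_k)+\bigoplus_{m<\ell}\mathcal X_m\otimes\mathbb C^d.$$
So $L$ is block upper triangular with only $n$ diagonal blocks, each bounded below by $\delta$.

Fix $\kappa>\|A\|_{rc}+\|B\|_{rc}$. Apply Lemma 5 to $L/\kappa$, and use the bound $\|G_n(t)\|\le t^{-n}$ from Lemma 6. This gives
$$1\le\|X\|_2\le\kappa^{n-1}\delta^{-n}\|LX\|.$$
Finally, $LX=(W^*(A_j-B_j)V)_j$, so
$$\|LX\|^2\le\min\big(a\|A-B\|_c^2,\ b\|A-B\|_r^2\big)\le\lceil n/2\rceil\,\|A-B\|_{rc}^2.$$
Letting $\kappa$ decrease to $\|A\|_{rc}+\|B\|_{rc}$ and taking $n$th roots proves the theorem. ∎
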